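\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\h}{{\rm h}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\lov}{{\rm lov}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\n}{{\bf n}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\title{The optimal polynomial factor in the entropy bound\\
for a meromorphic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a dominant meromorphic self-map of a compact K\"ahler manifold,
whose maximal dynamical degree $\lambda$ is attained $m+1$ times. We show that
the volume of the $n$-th iterated graph of $f$ and the number of
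$(n,\epsilon)$-separated orbits are $O(n^{m^2}\lambda^n)$, and that the
exponent $m^2$ is optimal for both. The proof bounds all mixed degrees of $f$
by squares of Schur polynomials.
\end{abstract}

Let $X$ be a compact K\"ahler manifold of dimension $k\geq 2$, for instance a
projective one, and fix a K\"ahler form $\omega$ with $\int_X\omega^k=1$.
Consider a dominant meromorphic self-map $f$ of $X$, with dynamical degrees
$\lambda_0=1,\lambda_1,\ldots,\lambda_k$. Write $\lambda$ for the largest of
them, and $m+1$ for the number of indices $l\in\{0,\ldots,k\}$ such that
$\lambda_l=\lambda$. Thus $m=0$ when $f$ is cohomologically hyperbolic, and
$m=k$ when $\lambda=1$. We study the maximal number $N(n,\epsilon)$ of
$(n,\epsilon)$-separated orbits and the volume of the variety
$\Gamma_n\subset X^n$ of orbits of length $n$. Their exponential growth rates
are the topological entropy $\h(f)$ and Gromov's invariant $\lov(f)$. Precise
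definitions follow.

Extending a theorem of Gromov \cite{Gromov1}, Dinh and Sibony \cite{DS1,DS2}
proved that $\h(f)\leq\lov(f)=\log\lambda$. This determines $\vol(\Gamma_n)$,
and bounds $N(n,\epsilon)$, up to a subexponential factor. We find how large
that factor can be.

\begin{theorem}\label{main}
Let $f$ be a dominant meromorphic self-map of a compact K\"ahler manifold of
dimension $k\geq2$. There is a constant $C>0$ such that, for all $n\geq1$ and
$0<\epsilon\leq1$,
$$C^{-1}n^{m}\lambda^n\leq\vol(\Gamma_n)\leq C\,n^{m^2}\lambda^n
\qquad\mbox{and}\qquad
N(n,\epsilon)\leq C\,\epsilon^{-2k}\,n^{m^2}\lambda^n .$$
For every $k\geq2$ and every $0\leq m\leq k$, each of the three exponents of
$n$ is optimal, already for rational maps of projective manifolds.
\end{theorem}

The closest earlier result is due to Hu \cite{Hu}. He obtained the optimal
polynomial bound for the degrees of $f^n$ and deduced that
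$\vol(\Gamma_n)=O(n^{(m^3+2m)/3}\lambda^n)$. His exponent equals $m^2$ when
$m\leq2$, and in general exceeds it by $m(m-1)(m-2)/3$. It is the exponent one
gets by bounding each mixed degree by a product of ordinary degrees. For
automorphisms of projective varieties with $\lambda=1$, Hu and Jiang proved that
$\vol(\Gamma_n)=O(n^{k^2})$, answering a question of Cantat and
Paris-Romaskevich \cite{CPR}, and they bounded the polynomial growth of the
mixed degrees \cite{HJ1,HJ2}; see also \cite{LOZ}. These works on automorphisms
use the Jordan form of $f^*$, which does not control the iterates of a
meromorphic map. The exponential growth of mixed degrees of rational maps is
studied by Xie \cite{Xie}.

We borrow two ideas. The Ptolemy inequality for intersection numbers is taken
from \cite{HJ2}, and combining it with a maximum principle is the method of
\cite{Hu}. What we add is a maximum principle on the set of all configurations
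of $k$ times. Its barrier is a Schur polynomial, whose Pl\"ucker relations are
the equality case of the Ptolemy inequality.

Here is the notation (see \cite{DS1,DS2}). Let $I_f$ be the indeterminacy set
of $f$ and let $\Omega_f$ be the complement of $\bigcup_{n\in\Z}f^n(I_f)$,
images being taken through the graph. A subset of $\Omega_f$ is
$(n,\epsilon)$-separated if any two of its points $x\neq y$ satisfy
$\dist(f^i(x),f^i(y))\geq\epsilon$ for some $0\leq i<n$. The largest
cardinality of such a set is $N(n,\epsilon)$. The variety $\Gamma_n$ is the
closure in $X^n$ of $\{(x,\ldots,f^{n-1}(x)):x\in\Omega_f\}$. Its volume is the
integral of the $k$-th power of the sum of the $n$ pull-backs of $\omega$.

For a $k$-tuple $\n=(n_1,\ldots,n_k)$ of non-negative integers, the {\it mixed
degree} is the positive number
$$W(\n):=\int_{\Omega_f}(f^{n_1})^*\omega\wedge\ldots\wedge(f^{n_k})^*\omega .$$
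It is symmetric in the $n_j$, and
\begin{equation}\label{volume}
\vol(\Gamma_n)=\sum_{0\leq n_1,\ldots,n_k<n}W(\n).
\end{equation}
When $l$ entries of $\n$ equal $n$ and the others vanish, $W(\n)$ is the
ordinary degree $\delta_l(f^n)$, and $\lambda_l=\lim\delta_l(f^n)^{1/n}$. Since
$\lambda_k$ is the topological degree, a change of variables gives
\begin{equation}\label{shift}
W(n_1+1,\ldots,n_k+1)=\lambda_kW(n_1,\ldots,n_k).
\end{equation}
We use this formula to extend $W$ to $\Z^k$.

The sequences $(\delta_l(f))_l$ and $(\lambda_l)_l$ are log-concave
\cite{Gromov2}. In particular $1\leq\delta_k(f)\leq\delta_1(f)^k$ and
$\delta_{k-1}(f)\leq\delta_1(f)^{k-1}$, and the ratios
$\mu_j:=\lambda_j/\lambda_{j-1}$ satisfy $\mu_1\geq\cdots\geq\mu_k>0$. Exactly
$m$ of these ratios equal $1$, and $\lambda$ is the product of those which
exceed $1$. Put
$$K:=\big(4\delta_1(f)\big)^{k-1}\geq4 .$$

For $n_1\geq\cdots\geq n_k$ and $x=(x_1,\ldots,x_k)$, write
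$x^{\n}:=x_1^{n_1}\cdots x_k^{n_k}$ and
$$s_{\n}(x):=\frac{\det\big(x_i^{\,n_j+k-j}\big)_{1\leq i,j\leq k}}
{\prod_{i<j}(x_i-x_j)} .$$
This Schur (Laurent) polynomial is the character of the irreducible
representation of ${\rm GL}_k(\C)$ of highest weight $\n$ \cite{FH}. Its
coefficients are non-negative and it contains the monomial $x^\n$. Theorem
\ref{main} will come from the following sharp form of \cite[Lemme 5]{DS1}.

\begin{theorem}\label{mixed}
For all integers $n_1\geq\cdots\geq n_k\geq0$,
\begin{equation}\label{schur}
W(\n)\leq K^{3k^3}\,s_\n\big(\sqrt{\mu_1},\ldots,\sqrt{\mu_k}\big)^2 .
\end{equation}
Moreover, there is a constant $C>0$, independent of $\n$, such that
\begin{equation}\label{twosided}
C^{-1}\mu^\n\leq W(\n)\leq
C\,\mu^\n\prod_{i<j,\ \mu_i=\mu_j}(1+n_i-n_j)^2 .
\end{equation}
\end{theorem}

Any finite family of mixed degrees can be computed on a compact K\"ahler
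desingularization of $\Gamma_n$, with $n$ large. On this manifold, let
$\omega_i$ be the class of the pull-back of $\omega$ by the projection which
corresponds to $f^i$. It is nef, and $W(\n)$ is the intersection number
$\omega_{n_1}\cdots\omega_{n_k}$. The geometric input is the Hodge index theorem
\cite{Gromov2,DN}: if $\Theta$ is a product of $k-2$ nef classes, the form
$(\alpha,\beta)\mapsto\alpha\beta\Theta$ on real $(1,1)$-classes has at most one
positive eigenvalue. A standard consequence is the Khovanskii--Teissier
inequality
\begin{equation}\label{KT}
\gamma_1\cdots\gamma_a\Theta\geq\prod_{j=1}^a(\gamma_j^a\,\Theta)^{1/a},
\end{equation}
for nef classes $\gamma_j$ and a product $\Theta$ of $k-a$ nef classes.

The next two lemmas are known, and we include their short proofs. Inequality
(\ref{ptolemy}) is \cite[Theorem 2.10]{HJ2}, see also \cite[\S2.2]{Hu}.
Inequality (\ref{reverse}) is a reverse Khovanskii--Teissier inequality, see
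\cite{LX,HX}.

\begin{lemma}\label{hodge}
Let $\alpha_j,\beta_j,\gamma$ be among the classes $\omega_i$, and let $\Theta$
be a product of such classes, of the degree needed to obtain intersection
numbers. With $(ij):=\alpha_i\alpha_j\Theta$, we have
\begin{equation}\label{ptolemy}
\sqrt{(13)(24)}\leq\sqrt{(12)(34)}+\sqrt{(14)(23)} .
\end{equation}
For $a,b\geq1$ with $a+b\leq k$, we have
\begin{equation}\label{reverse}
(\alpha_1\cdots\alpha_a\,\beta_1\cdots\beta_b\,\Theta)(\gamma^{a+b}\Theta)
\leq4^{ab}(\alpha_1\cdots\alpha_a\,\gamma^b\,\Theta)
(\gamma^a\beta_1\cdots\beta_b\,\Theta).
\end{equation}
\end{lemma}

\begin{proof}
The $4\times4$ matrix with entries $(ij)$ has at most one positive eigenvalue.
This remains true when its positive diagonal is replaced by zero. The new matrix
has trace zero, so it is singular or of signature $(1,3)$, and its determinant
is $\leq0$. If $u,v,w$ are the three square roots in (\ref{ptolemy}), this
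determinant is
$$-(u+v+w)(-u+v+w)(u-v+w)(u+v-w).$$
If one of the four factors were negative, the other three would be positive.
This proves (\ref{ptolemy}).

Taking $\alpha_2=\alpha_4=\gamma$ gives (\ref{reverse}) for $a=b=1$. In general,
put
$$F(s,t):=\log(\alpha_1\cdots\alpha_s\,\beta_1\cdots\beta_t\,
\gamma^{a+b-s-t}\,\Theta).$$
The case $a=b=1$ says that
$F(s,t)+F(s-1,t-1)\leq F(s,t-1)+F(s-1,t)+\log4$. Sum over $1\leq s\leq a$ and
$1\leq t\leq b$.
\end{proof}

\begin{lemma}\label{rough}
\begin{enumerate}
\item Changing one entry of $\n\in\Z^k$ by $\pm1$ multiplies $W(\n)$ by a factor
between $K^{-1}$ and $K$.
\item If $n_1\geq\cdots\geq n_k$, then
$W(\n)\leq\lambda_k^{n_k}\prod_{l=1}^{k-1}4^{l(k-l)}\delta_l(f^{n_l-n_{l+1}})$.
\item We have $\delta_l(f^n)\geq4^{-l(k-l)}\lambda_l^n$ for all $l$ and $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{shift}) we may assume that all indices are positive. For 1, apply
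(\ref{reverse}) with $a=1$, $b=k-1$, $\gamma=\omega_i$ and
$\alpha_1=\omega_{i\pm1}$. The ratio $\alpha_1\gamma^{k-1}/\gamma^k$ is
$\delta_1(f)$ or $\delta_{k-1}(f)/\lambda_k$, and both are at most
$\delta_1(f)^{k-1}$.

For 2, put $W_l:=\omega_{n_l}^l\,\omega_{n_{l+1}}\cdots\omega_{n_k}$, so that
$W_1=W(\n)$ and $W_k=\lambda_k^{n_k}$. Inequality (\ref{reverse}) with $a=l$,
$b=k-l$ and $\gamma=\omega_{n_{l+1}}$ gives
$W_l\leq4^{l(k-l)}\delta_l(f^{n_l-n_{l+1}})W_{l+1}$.

For 3, the cases $l=0$ and $l=k$ are clear. Otherwise (\ref{reverse}), with
$\alpha_j=\omega_{n+n'}$, $\gamma=\omega_{n'}$ and $\beta_j=\omega_0$, shows
that the sequence $4^{l(k-l)}\delta_l(f^n)$ is submultiplicative. We conclude by
Fekete's lemma.
\end{proof}

We now regard mixed degrees as functions of subsets of $\Z$. Fix real numbers
$x_1>\cdots>x_k>0$. For a set of integers $I=\{i_1>\cdots>i_k\}$, put
$$w(I):=W(i_1,\ldots,i_k)^{1/2},\qquad D(I):=s_\n(x)
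\quad\mbox{where } n_j=i_j-(k-j).$$
Both numbers are positive. A {\it run} of $I$ is a maximal subset of consecutive
integers. Write the runs of $I$ as $\{a_t,\ldots,b_t-1\}$, with
$$a_1<b_1<a_2<b_2<\cdots<a_r<b_r .$$
The translate $J:=I+1$ is obtained from $I$ by replacing each $a_t$ by $b_t$.
For $1\leq t\leq r$, exchange $a_1$ and $b_t$ between the two sets:
$$I_t:=(I\setminus\{a_1\})\cup\{b_t\},\qquad
J_t:=(J\setminus\{b_t\})\cup\{a_1\}.$$

\begin{lemma}\label{plucker}
With this notation,
\begin{align}
D(I)D(J)&=D(I_1)D(J_1)+\sum_{t=2}^rD(I_t)D(J_t),\label{Deq}\\
w(I)w(J)&\leq w(I_1)w(J_1)+K^{2k}\sum_{t=2}^rw(I_t)w(J_t).\label{wineq}
\end{align}
\end{lemma}

\begin{proof}
Let $v_i:=(x_1^i,\ldots,x_k^i)$. Up to a non-zero factor independent of $I$,
$D(I)$ is the determinant $[I]$ of the vectors $v_i$, $i\in I$, taken in
increasing order. Expand $v_{a_1}$ in the basis $(v_j)_{j\in J}$ by Cramer's
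rule and substitute in $[I]$. We obtain
$$[I]\,[J]=\sum_{j\in J}[I;a_1\to j]\,[J;j\to a_1],$$
where an arrow means that one vector is replaced by another in the same
position. The terms with $j\in I$ vanish, which leaves $j=b_1,\ldots,b_r$. To
restore the increasing order when $j=b_t$, we must move one vector past the
elements of $I$ lying strictly between $a_1$ and $b_t$, and one vector past
those of $J$. These two sets of elements have the same cardinality, because
$J\cap[a_1+1,b_t]$ is the translate of $I\cap[a_1,b_t-1]$. The two signs
cancel, and (\ref{Deq}) follows.

For (\ref{wineq}), we denote unions by juxtaposition. For $1\leq t\leq r$,
define
$$R_t:=(I\cap J)\cup\{b_2,\ldots,b_t,a_{t+1},\ldots,a_r\},\qquad
\rho_t:=\frac{w(R_tb_1)}{w(R_ta_1)} .$$
Then $\rho_1=w(I_1)/w(I)$ and $\rho_r=w(J)/w(J_1)$. For $t\geq2$, let
$T:=R_{t-1}\cap R_t$, so that $R_{t-1}=Ta_t$ and $R_t=Tb_t$. By (\ref{ptolemy})
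and (\ref{shift}),
$$w(Ta_1a_t)\,w(Tb_1b_t)\leq
w(Tb_1a_t)\,w(Ta_1b_t)+w(Ta_tb_t)\,w(Ta_1b_1),$$
that is,
$$\rho_t\leq\rho_{t-1}+
\frac{w(Ta_tb_t)\,w(Ta_1b_1)}{w(Ta_1a_t)\,w(Ta_1b_t)} .$$
The sets $Ta_tb_t$, $Ta_1b_1$, $Ta_1a_t$ and $Ta_1b_t$ are obtained from $I_t$,
$J_t$, $I$ and $J_1$ respectively by replacing some of the $a_s$ by $b_s$, or
conversely. Since $\sum_s(b_s-a_s)=k$, Lemma \ref{rough} shows that this
changes each value of $w$ by a factor at most $K^{k/2}$. Hence
$$\rho_t\leq\rho_{t-1}+K^{2k}\,\frac{w(I_t)w(J_t)}{w(I)w(J_1)} .$$
Sum over $2\leq t\leq r$ and multiply by $w(I)w(J_1)$.
\end{proof}

It is essential that the first term of (\ref{wineq}) has coefficient exactly
$1$. The factor $K^{2k}$ in the other terms can be absorbed by a bounded weight,
and this gives the maximum principle.

\begin{lemma}\label{maximum}
Assume that $(x_1\cdots x_l)^2>\lambda_l$ for $1\leq l<k$ and that
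$(x_1\cdots x_k)^2=\lambda_k$. Then, for every set $I$ of $k$ integers,
$$w(I)\leq K^{k^3}\,w(\{0,\ldots,k-1\})\,D(I).$$
\end{lemma}

\begin{proof}
Let $\sigma(I)\leq k^2$ be the sum of the squares of the lengths of the runs of
$I$. Put $L:=K^k$ and
$$u(I):=L^{\sigma(I)}\,\frac{w(I)}{D(I)} .$$
Translating $I$ by $1$ multiplies both $w$ and $D$ by $\sqrt{\lambda_k}$, so $u$
is invariant under translations. The inequality $s_\n(x)\geq x^\n$ gives
$$D(I)\geq c\,\lambda_k^{i_k/2}\prod_{l=1}^{k-1}(x_1\cdots x_l)^{i_l-i_{l+1}}$$
with $c>0$ independent of $I$. Comparing with assertion 2 of Lemma \ref{rough},
we see that $u(I)\to0$ as $i_1-i_k\to\infty$. So $u$ attains its maximum $M>0$
at some set $I$, and also at $J=I+1$.

Suppose that this set has $r\geq2$ runs, of lengths $l_1,\ldots,l_r$. If a set
is a disjoint union of intervals, the value of $\sigma$ on it is at least the
sum of the squares of their lengths. Now $I_1$ and $J_1$ are disjoint unions of
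intervals of lengths $l_1,\ldots,l_r$. For $t\geq2$, the same holds for $I_t$
with $(l_1,l_t)$ replaced by $(l_1-1,l_t+1)$, and for $J_t$ with $(l_1,l_t)$
replaced by $(l_1+1,l_t-1)$. Therefore
$$\sigma(I_1)+\sigma(J_1)\geq2\sigma(I),\qquad
\sigma(I_t)+\sigma(J_t)\geq2\sigma(I)+4\quad(t\geq2).$$
We have $w\leq ML^{-\sigma}D$ everywhere, with equality at $I$ and $J$. Insert
this in (\ref{wineq}) and divide by $M^2L^{-2\sigma(I)}$. We get
$$D(I)D(J)\leq D(I_1)D(J_1)+K^{2k}L^{-4}\sum_{t=2}^rD(I_t)D(J_t).$$
Since $K^{2k}L^{-4}<1$ and the sum is positive, this contradicts (\ref{Deq}).

Thus $I$ is a translate of $\{0,\ldots,k-1\}$. On this set $D=1$ and
$\sigma=k^2$, so $M=K^{k^3}w(\{0,\ldots,k-1\})$.
\end{proof}

We also need a classical estimate for characters, in which the $x_i$ are allowed
to coincide.

\begin{lemma}\label{character}
Let $x_1\geq\cdots\geq x_k>0$ and $n_1\geq\cdots\geq n_k$. Put
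$$d(\n):=\prod_{i<j,\ x_i=x_j}\Big(1+\frac{n_i-n_j}{j-i}\Big).$$
Then
$$x^\n d(\n)\leq s_\n(x)\leq x^\n d(\n)\prod_{x_i>x_j}(1-x_j/x_i)^{-1}.$$
\end{lemma}

\begin{proof}
The number $s_\n(x)$ is the trace of the diagonal matrix $x$ on the irreducible
representation $V$ of highest weight $\n$. Under the centralizer of $x$, a
highest weight vector generates an irreducible module $V'$. Its dimension is
$d(\n)$ by Weyl's formula, and $x$ acts on it by the scalar $x^\n$. All
eigenvalues of $x$ on $V$ are positive, so the first inequality holds. By the
Poincar\'e--Birkhoff--Witt theorem, $V$ is spanned by the images of a basis of
$V'$ under the ordered monomials $\prod E_{ji}^{e_{ij}}$ in the elementary
matrices $E_{ji}$ with $x_i>x_j$. Each non-zero image is an eigenvector of $x$
with eigenvalue $x^\n\prod(x_j/x_i)^{e_{ij}}$. Summing over all exponents gives
the second inequality.
\end{proof}

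\begin{proof}[\bf End of the proof of Theorem \ref{mixed}]
For $\tau>0$, the numbers $x_j:=\sqrt{\mu_j}\,e^{\tau(k+1-2j)}$ decrease
strictly and satisfy $(x_1\cdots x_l)^2=\lambda_le^{2\tau l(k-l)}$. So Lemma
\ref{maximum} applies to them. Take $I=\{n_j+k-j:1\leq j\leq k\}$. By Lemma
\ref{rough},
$$W(\n)\leq K^{k(k-1)/2}w(I)^2\qquad\mbox{and}\qquad
w(\{0,\ldots,k-1\})^2\leq K^{k(k-1)/2}.$$
Hence $W(\n)\leq K^{3k^3}s_\n(x)^2$. Letting $\tau$ tend to $0$ proves
(\ref{schur}). Lemma \ref{character} then gives the upper bound in
(\ref{twosided}).

For the lower bound, call a {\it block} a maximal set of indices on which
$\mu_j$ is constant. Assume first that $\n$ is constant on each block. For such
tuples the upper bound reads $W(\n)\leq C\mu^\n$. We argue by induction on the
number of distinct entries of $\n$. If there are at most two, the lower bound
follows from (\ref{shift}) and assertion 3 of Lemma \ref{rough}. Otherwise, let
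$s>t>u$ be the three largest values, and write
$W(\n)=\omega_s^a\omega_t^b\Theta$, where $\Theta$ involves only indices
$\leq u$. By (\ref{reverse}),
$$W(\n)\geq4^{-ab}\,
\frac{(\omega_s^a\omega_u^b\Theta)(\omega_t^{a+b}\Theta)}
{\omega_t^a\omega_u^b\Theta} .$$
The three tuples on the right are non-increasing, are constant on blocks, and
have fewer distinct entries than $\n$. The sum of the two in the numerator,
minus the one in the denominator, is $\n$. Using the induction hypothesis for
the numerator and the upper bound for the denominator, we get
$W(\n)\geq c\,\mu^\n$ with $c>0$ independent of $\n$.

For arbitrary $\n$, apply (\ref{KT}) to each block in turn. Then $W(\n)$ is at
least the geometric mean of the numbers $W(\n')$, where $\n'$ is obtained by
choosing one index in each block and giving its entry to the whole block. Each
$\n'$ is non-increasing and constant on blocks, and the geometric mean of the
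$\mu^{\n'}$ is $\mu^\n$.
\end{proof}

\begin{proof}[\bf End of the proof of Theorem \ref{main}]
Let $p$ be the number of $\mu_j$ which exceed $1$, so that
$\lambda=\mu_1\cdots\mu_p$. Consider $n>n_1\geq\cdots\geq n_k\geq0$. In
(\ref{twosided}), we bound the factor $1+n_i-n_j$ by $n-n_j$ if $\mu_j>1$, by
$n$ if $\mu_j=1$, and by $1+n_i$ if $\mu_j<1$. This gives
$$W(\n)\leq C\,\lambda^n\,n^{m(m-1)}
\prod_{j\leq p}(n-n_j)^{2k}\mu_j^{-(n-n_j)}
\prod_{j>p+m}(1+n_j)^{2k}\mu_j^{n_j}.$$
Sum over $\n$. Each index $j\leq p$ or $j>p+m$ contributes a convergent series,
and each of the other $m$ indices contributes a factor $n$. By (\ref{volume}),
$\vol(\Gamma_n)=O(n^{m^2}\lambda^n)$.

For the lower bound, keep in (\ref{volume}) the $n^m$ terms whose first $p$
entries equal $n-1$ and whose last $k-p-m$ entries vanish. By (\ref{twosided}),
each of them is at least $C^{-1}\lambda^{n-1}$.

We pass to separated orbits by Gromov's argument \cite{Gromov1}, keeping track
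of the constants. There are $A\geq1$ and $0<r_0\leq1$ such that every point of
$X$ is the centre of a holomorphic chart of radius $r_0$ in which the metric of
$\omega$ is $A$-bilipschitz to the Euclidean one. For $x\in\Omega_f$, take the
product of the charts centred at $x,\ldots,f^{n-1}(x)$. Let $B_x$ be the
Euclidean ball of $\C^{kn}$ with centre $0$ and radius $\rho=r_0\epsilon/(3A)$.
When $x$ runs through an $(n,\epsilon)$-separated set, these balls are disjoint
in $X^n$. By Lelong's inequality \cite{Lelong}, the Euclidean volume of
$\Gamma_n\cap B_x$ is at least $c_k\rho^{2k}$, where $c_k>0$ depends only on
$k$. Therefore $N(n,\epsilon)\leq C'\epsilon^{-2k}\vol(\Gamma_n)$, with $C'$
depending only on $(X,\omega)$.

The optimality of the exponents is the content of the next proposition.
\end{proof}

The first two examples below are the usual ones on tori (compare
\cite{LOZ,HJ1}). For the third, a torus is not enough, since a unipotent Jordan
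block of size $m$ has only $n^{m(m-1)+o(1)}$ separated orbits \cite{CPR}. We
gain the missing factor by passing to a birational model which records $m$
passage times.

\begin{proposition}\label{examples}
Let $k\geq2$, $0\leq m\leq k$ and $\eta>0$. Each of the following properties is
satisfied by some dominant rational self-map of a projective manifold of
dimension $k$, whose maximal dynamical degree $\lambda=4^{k-m}$ is attained
$m+1$ times. Here $c$ and $\epsilon$ are positive constants and $n$ is any large
enough integer.
\begin{enumerate}
\item $\vol(\Gamma_n)\leq c^{-1}n^m\lambda^n$.
\item $\vol(\Gamma_n)\geq c\,n^{m^2}\lambda^n$.
\item $N(n,\epsilon)\geq c\,n^{m^2-\eta}\lambda^n$. If $m\leq1$, one can take
$\eta=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E=\C/\Lambda$ be an elliptic curve, and write $|z|$ for the distance from
$z\in E$ to $0$. An integer matrix $M$ with non-zero determinant defines an
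endomorphism of $E^k$, whose $\mu_j$ are the squared moduli of the eigenvalues
of $M$. We take the eigenvalues $x=(2,\ldots,2,1,\ldots,1)$, with $1$ repeated
$m$ times, and the standard flat form $\omega$.

1. If $M$ is diagonal, then $\vol(\Gamma_n)=n^m\big((4^n-1)/3\big)^{k-m}$.

2. Let $M$ be a companion matrix. There is a linear form $\ell$ such that
$\ell,\ell M,\ldots,\ell M^{k-1}$ are independent. We have
$$\det(\ell M^{n_1+k-1},\ldots,\ell M^{n_k})=
s_\n(x)\det(\ell M^{k-1},\ldots,\ell).$$
Indeed, this identity is clear for diagonalizable matrices and extends by
continuity. Since $\omega$ dominates a positive multiple of
$\sqrt{-1}\,d\ell\wedge d\bar\ell$, Lemma \ref{rough} yields
$W(\n)\geq c\,s_\n(x)^2$. So (\ref{schur}) is here an equality up to a constant
factor, for all $\n$. Now sum over the tuples whose first $k-m$ entries equal
$n-1$ and whose other entries are at mutual distances at least $n/(2m)$. There
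are at least $cn^m$ of them, and by Lemma \ref{character} each contributes at
least $cn^{m(m-1)}\lambda^n$.

3. For multiplication by $2$ on $E^{k-m}$, the $\lambda^n$ points killed by
$2^n$ are $(n,\epsilon)$-separated when $\epsilon$ is small. This settles the
case $m=0$. For $m=1$, take the product with the map $z\mapsto2z$ of $\P^1$, for
which the points $2^{-i}$, $0\leq i<n$, are separated.

Assume now that $m\geq2$ and, as we may, that $\eta<1$. Consider the
automorphism
$$g(z_1,\ldots,z_m):=(z_1,z_2+z_1,\ldots,z_m+z_{m-1})$$
of $E^m$. We will construct a birational model $Y$ of $E^m$ on which $g$ has at
least $cn^{m^2-\eta}$ separated orbits. Its product with multiplication by $2$
on $E^{k-m}$ then has the required properties, because dynamical degrees are
birational invariants \cite{DS2}. The last coordinate of $g^i(z)$ is
$$P_z(i):=\sum_{j=0}^{m-1}\binom{i}{j}z_{m-j}.$$

Choose $t_1,\ldots,t_m\in E$ and $\kappa>0$ such that
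\begin{equation}\label{dioph}
\Big|\sum_bq_bt_b\Big|\geq\kappa\|q\|^{-m}
\qquad\mbox{for all }q\in\Z^m\setminus\{0\}.
\end{equation}
This is possible for small $\kappa$: the set of $(t_b)$ where the inequality
fails for a given $q$ has measure $O(\kappa^2\|q\|^{-2m})$, and these measures
are summable.

Fix an integer $s>2m^3/\eta$. With the Weierstrass function $\wp$, define
$$\psi_a(z):=\wp(z_m-t_a)/\wp(z_1)^s,\qquad1\leq a\leq m.$$
These maps to $\P^1$ are holomorphic on the $g$-invariant open set
$U:=\{\wp(z_1)\neq0,\infty\}$. Let $Y\to E^m$ be a projective desingularization
of the graph of $(\psi_1,\ldots,\psi_m)$ which is an isomorphism over $U$. The
$\psi_a$ and the coordinates $z_j$ are continuous on $Y$. Since $z_1$ is
invariant, $U$ is contained in the set $\Omega_g$ of the birational map of $Y$
induced by $g$.

Let ${\bf i}=(i_1,\ldots,i_m)$ run through the tuples of integers such that
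$$(2a-2)\,\frac{n}{2m}\leq i_a\leq(2a-1)\,\frac{n}{2m}\qquad(1\leq a\leq m).$$
There are at least $cn^m$ of them. The determinant $\Delta$ of the matrix with
entries $\binom{i_a}{j}$, $0\leq j<m$, is a fixed multiple of a Vandermonde
determinant, so $\Delta$ is of order $n^{m(m-1)/2}$. The map
$z\mapsto(P_z(i_1),\ldots,P_z(i_m))$ is an isogeny of $E^m$, whose kernel $G$
has $\Delta^2$ elements. Define
$$Z({\bf i}):=\big\{z\in E^m:\ P_z(i_a)=t_a\mbox{ for all }a,\ \
|z_1|\leq\delta\big\},\qquad\delta:=n^{-\eta/2}.$$
Let $\ell_1,\ldots,\ell_m$ be the Lagrange polynomials of the nodes
$i_1,\ldots,i_m$.

We first count the points of $Z({\bf i})$. For $\gamma\in\Lambda$, the
coefficients of the polynomial $\gamma\ell_1$ in the binomial basis define a
point of $G$ whose first coordinate is
$(m-1)!\,\gamma/\prod_{b\neq1}(i_1-i_b)$. So the first coordinates of the points
of $G$ are $O(1/n)$-dense in $E$. Hence the fibre of the isogeny over
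$(t_1,\ldots,t_m)$ contains a point with $|z_1|\leq\delta/2$. By the pigeonhole
principle, at least $c\,\delta^2\Delta^2$ elements $y$ of the group $G$ satisfy
$|y_1|\leq\delta/2$. Adding them to that point gives
$$\#Z({\bf i})\geq c\,n^{m(m-1)-\eta}.$$

Next, let $z\in Z({\bf i})$. By Cramer's rule, $\Delta z_1$ is a non-trivial
integer combination of the $t_b$. So $z_1\neq0$ by (\ref{dioph}). It follows
that $z\in U$ and $|\wp(z_1)|\geq cn^\eta$. In particular,
$\psi_a(g^{i_a}(z))=\infty$. Consider another time $i\neq i_a$, with
$0\leq i<n$. The numbers $\Delta\ell_b(i)$ are integers, again by Cramer's rule,
and they are $O(\Delta)$. We have
$$\Delta\,(P_z(i)-t_a)=\sum_b\Delta\ell_b(i)\,t_b-\Delta t_a .$$
This combination of the $t_b$ is non-trivial, because
$\sum_b\ell_b(i)i_b=i\neq i_a$. By (\ref{dioph}),
$|P_z(i)-t_a|\geq c\,\Delta^{-m-1}\geq n^{-m^3}$. Therefore
$$|\psi_a(g^i(z))|\leq c^{-1}n^{2m^3-s\eta}\leq1 .$$
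Thus the sets $Z({\bf i})$ are disjoint. Moreover, by the uniform continuity of
the $\psi_a$ on $Y$, points of different sets are $(n,\epsilon)$-separated for
some $\epsilon>0$ independent of $n$.

Finally, two points of the same set $Z({\bf i})$ differ by an element $y$ of
$G$. Suppose that $|P_y(i)|<\epsilon_0$ for all $0\leq i<n$, where
$2^m\epsilon_0$ is smaller than the length of every non-zero vector of
$\Lambda$. Lift the $P_y(i)$ to complex numbers of modulus less than
$\epsilon_0$. The $m$-th finite differences of this sequence belong to
$\Lambda$, so they vanish. The sequence is then a polynomial of degree less than
$m$ which vanishes at $i_1,\ldots,i_m$. It is identically zero, and so $y=0$.
Hence distinct points of $Z({\bf i})$ are also $(n,\epsilon)$-separated, if
$\epsilon$ is small enough. The union of the $Z({\bf i})$ is a separated set
with at least $cn^{m^2-\eta}$ points.
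\end{proof}

The constant in Theorem \ref{main} depends on the gaps between the $\mu_j$. The
constant in (\ref{schur}) does not, and this gives a bound which is uniform over
all maps of bounded degree. Recall that the polynomial entropy of $f$ is
$\sup_\epsilon\limsup_n\log N(n,\epsilon)/\log n$.

\begin{corollary}
For every dominant meromorphic map $f$ and every $n\geq1$,
$$\vol(\Gamma_n)\leq K^{3k^3}\,n^{k^2}\lambda^{n-1}.$$
If $\lambda=1$, the polynomial entropy of $f$ is at most $k^2$. The number $k^2$
is the supremum of the polynomial entropies of the birational maps with
$\lambda=1$ of projective manifolds of dimension $k$.
\end{corollary}

\begin{proof}
Let $x_j=\sqrt{\mu_j}$ and $n>n_1\geq\cdots\geq n_k\geq0$. Since the $x_j$ are
non-increasing, no monomial of $s_\n(x)$ exceeds $x^\n$. So
$$s_\n(x)\leq x^\n s_\n(1,\ldots,1)\leq\lambda^{(n-1)/2}\,n^{k(k-1)/2}.$$
Apply (\ref{schur}) to the $n^k$ terms of (\ref{volume}). The other assertions
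are the case $m=k$ of Theorem \ref{main} and Proposition \ref{examples}.
\end{proof}

\begin{remarks}
{\bf a.} Take $n_1=\cdots=n_l=n$ and $n_{l+1}=\cdots=n_k=0$ in
(\ref{twosided}). We recover Hu's estimate \cite[Theorem 1.1]{Hu}: if $[r,s]$ is
a maximal interval on which $\log\lambda_l$ is affine, then
$\delta_l(f^n)=O(n^{2(l-r)(s-l)}\lambda_l^n)$ for $r\leq l\leq s$. Theorem
\ref{main} also shows that $\vol(\Gamma_n)=O(\lambda^n)$ if and only if $f$ is
cohomologically hyperbolic, and that the volume is exactly of order $n\lambda^n$
when $m=1$.

{\bf b.} Theorem \ref{mixed} and the estimates of $\vol(\Gamma_n)$ use only the
positivity of the mixed degrees, formula (\ref{shift}) and the Hodge index
theorem. They therefore hold for dominant rational self-maps of normal
projective varieties over any algebraically closed field, with $\omega$ an ample
class. The necessary facts are collected in \cite[\S\S2--3]{Hu}.

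{\bf c.} Theorem \ref{main} gives no lower bound for $N(n,\epsilon)$. None of
order $\lambda^n$ can hold in general, since Guedj \cite{Guedj} found rational
maps with $\h(f)<\log\lambda$. For $m\geq2$, the manifold in assertion 3 of
Proposition \ref{examples} depends on $\eta$. This proves that the exponent
$m^2$ cannot be lowered, but we do not decide whether a single map can satisfy
$N(n,\epsilon)\geq c\,n^{m^2}\lambda^n$ for a fixed $\epsilon$.
\end{remarks}

\end{document}
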